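\documentclass[11pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Rd}{\mathbf{R}^d}
\newcommand{\N}{\mathbf{N}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\pr}{\mathbf{P}}
\newcommand{\qpr}{\mathbf{Q}}
\newcommand{\ex}{\mathbf{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ph}{\varphi_0}

\begin{document}

\title[A short route to fractional $P(\phi)_1$-measures]
{A short route to intrinsic ultracontractivity and Gibbs measures for fractional $P(\phi)_1$-processes}
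\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the main theorems of Kaleta and L\H{o}rinczi on fractional Schr\"odinger semigroups with Kato-decomposable potentials. These are the characterization of intrinsic ultracontractivity and of its asymptotic version, the sharp ground state bounds, and the existence, Gibbs property and uniqueness of the fractional $P(\phi)_1$-measure. The potential theory in the known proofs is replaced by one lemma on the hitting time of a fixed ball. The lemma also shows that the Gibbs measure is unique on the whole path space for every confining potential and for potential wells, with no ultracontractivity assumption.
\end{abstract}

\maketitle

\section{Introduction}

The Feynman-Kac formula expresses the semigroup of $H=(-\Delta)^{\alpha/2}+V$, $0<\alpha<2$, through a symmetric $\alpha$-stable process $(X_t)_{t\ge0}$:
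\begin{equation}\label{fk}
T_tf(x)=\ex^x[e_V(t)f(X_t)],\qquad e_V(t)=e^{-\int_0^tV(X_s)ds}.
\end{equation}
If $H$ has a ground state $\ph$, the weighted paths can be normalized to a stationary Markov process, the fractional $P(\phi)_1$-process. Kaleta and L\H{o}rinczi \cite{KL} constructed it for Kato-decomposable $V$. They proved that its law is a Gibbs measure, and that it is the only one if the semigroup is asymptotically intrinsically ultracontractive (AIUC). The hardest part of their work characterizes AIUC, and the intrinsic ultracontractivity (IUC) of Davies and Simon \cite{DS}, for all such potentials tending to infinity. It rests on two-sided estimates of $\ph$.

Our aim is to prove this chain of results more simply, with no added hypothesis. Theorems 3.1, 4.1, 5.1, 5.4 and 5.5--5.6 of \cite{KL} (arXiv numbering) are contained in Theorems \ref{th:gs}, \ref{th:iuc}, \ref{th:ex}, \ref{th:gibbs} and \ref{th:uniq} below. The main step is Lemma \ref{lm:main}. If $\sigma$ is the hitting time of one large ball and $w(x)\asymp(1+|x|)^{-d-\alpha}$, it states that for each $t>0$
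\begin{equation}\label{intro}
\ph(x)\asymp T_tw(x)\asymp\ex^x[\sigma\le t;\,e_V(\sigma)].
\end{equation}
The reason is that $w$ has two roles. It is a supersolution outside the ball, and it is comparable to the rate of jumps into the ball. Hence $T_tw$ can be compared with $\ph$ without finding the size of either function, and IUC reduces to the bound $T_t\1\le C_tw$. A second simplification concerns Gibbs measures. We compare the conditional probabilities of two events, so that the partition function cancels and need not be estimated. Together with \eqref{intro} this gives uniqueness whenever $\liminf_{|x|\to\infty}V(x)>\inf\Spec H$. It answers the question on potential wells at the end of \cite{KL}; we have not found this result in the literature.

The proof in \cite{KL} develops \cite{KS,Kw,KK}. It uses a boundary Harnack type estimate for $V$-harmonic functions, a comparison of the gauge and the Green operator on balls, the sharp ground state bounds, and two bootstrap arguments. Of these, our proof of the characterization keeps only one finite bootstrap, which now needs just the free heat kernel. Even that is not needed for the logarithmic growth criterion or for the Gibbs measure. The extensions to other L\'evy processes in \cite{KL15,KSch} also rely on boundary Harnack estimates. Chen and Wang \cite{CW} obtain sufficient conditions for IUC from super Poincar\'e inequalities, for non-negative locally bounded $V$. Chen, Kaleta and Wang \cite{CKW} obtain global kernel bounds from Dirichlet heat kernel estimates, when $V$ is moreover comparable to a radial doubling function. These last two works do not give the characterization in the generality of \cite{KL}.

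Several ingredients are borrowed. Stopping the ground state martingale at a ball goes back to Carmona, Masters and Simon \cite{CMS}; see also \cite{KL17}. Lower bounds by a single long jump appear in \cite{KS} and its successors, where the jump is made from a small ball around the starting point. We allow it from any point of the path, and this is what yields \eqref{intro}. The process is constructed by Doob's transform \cite[\S62]{Sh}, and our treatment of uniqueness starts from the kernel identity of Betz and L\H{o}rinczi \cite{BL}. Other debts are noted where they occur.

Section 2 lists the standard facts we use. Section 3 proves \eqref{intro} and deduces the ground state bounds. Section 4 treats IUC and AIUC. Section 5 deals with the process and its Gibbs measure, and its proofs are independent of Section 4.

\section{Preliminaries}

We write $f\lesssim g$ if $f\le Cg$, and $f\asymp g$ if also $g\lesssim f$. Constants may depend on $d,\alpha,V$ and on fixed parameters such as $t$, but never on space variables. Put $\rho(x)=1+|x|$.

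\subsection{Symmetric stable processes}
Let $d\ge1$, and let $(X_t)_{t\ge0}$ be the c\`adl\`ag L\'evy process in $\Rd$ with generator $L=-(-\Delta)^{\alpha/2}$, semigroup $P_t$ and L\'evy density $\nu(z)=c_{d,\alpha}|z|^{-d-\alpha}$. The bounds of \cite{BG} on its transition density, and L\'evy's maximal inequality, give
\begin{equation}\label{p}
p(t,x)\asymp t^{-d/\alpha}\wedge\frac{t}{|x|^{d+\alpha}},\qquad
\pr^x\Big(\sup_{s\le t}|X_s-x|\ge r\Big)\lesssim\frac{t}{r^{\alpha}},
\end{equation}
with constants depending only on $d$ and $\alpha$. Let $D$ be open, $x\in D$ and $\tau=\tau_D=\inf\{t\ge0:X_t\notin D\}$. If $Z\ge0$ is a continuous adapted process, $f\ge0$ vanishes on $D$, and $t\le\infty$, then the compensation formula \cite[Sect.~O.5]{Ber} reads
\begin{equation}\label{levy}
\ex^x\big[\tau\le t,\ X\text{ jumps at }\tau;\ Z_\tau f(X_\tau)\big]
=\ex^x\int_0^{t\wedge\tau}Z_s\int_{\Rd}f(z)\nu(z-X_s)\,dz\,ds .
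\end{equation}

\subsection{The Feynman-Kac semigroup}
A Borel function $q$ is in the Kato class if $\sup_x\int_0^tP_s|q|(x)ds\to0$ as $t\downarrow0$. Throughout, $V$ is \emph{Kato-decomposable}: $V_-$, and $V_+\1_B$ for every ball $B$, are in the Kato class. We use the following textbook facts; see \cite[Ch.~2]{DC} and \cite[Sect.~3.2]{CZ}. The process $e_V$ is a.s.\ positive and continuous, and by Khasminskii's lemma
\begin{equation}\label{khas}
\sup_{s\le t}\|T_s\1\|_\infty<\infty,\qquad t>0.
\end{equation}
Formula \eqref{fk} defines a self-adjoint semigroup $T_t=e^{-tH}$ on $L^2(\Rd)$. For each $t>0$ it has a bounded, continuous, symmetric and strictly positive kernel $u(t,x,y)$. This kernel is the integral of $e_V(t)$ against the stable bridge measure from $x$ to $y$, taken with total mass $p(t,y-x)$.

As in \cite{KL}, the following is assumed throughout.

\begin{assumption}
The number $\lambda_0=\inf\Spec H$ is an isolated eigenvalue.
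\end{assumption}

This is automatic if $V(x)\to\infty$ as $|x|\to\infty$, since $T_t$ is then compact. The eigenvalue is simple, and we denote the spectral gap by $\Lambda>0$. The normalized eigenfunction $\ph$ is bounded, continuous and strictly positive. Adding a constant to $V$ multiplies $e_V(t)$ by a factor depending only on $t$, which affects neither the conditions of Section 4 nor the measures of Section 5. \emph{We therefore replace $V$ by $V-\lambda_0$}, so that
\[
\lambda_0=0,\qquad T_t\ph=\ph .
\]
By the Markov property, $e_V(t)\ph(X_t)$ is then a martingale under every $\pr^x$.

\section{Ground state estimates}

\subsection{The hitting time of a ball}
In this section and the next we suppose that
\begin{equation}\label{P}
\liminf_{|x|\to\infty}V(x)>\lambda_0 .
\end{equation}
This covers all potentials tending to infinity. Fix $\delta>0$ and a closed ball $K=\overline B(0,R)$, $R\ge1$, such that $V\ge\delta$ outside $K$. Put $\sigma=\inf\{t\ge0:X_t\in K\}$ and
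\[
S_tf(x)=\ex^x[t<\sigma;\,e_V(t)f(X_t)],\qquad h_t(x)=\ex^x[\sigma\le t;\,e_V(\sigma)].
\]
The operators $S_t$ form a semigroup. For bounded $f\ge0$ we have
\begin{equation}\label{split}
S_tf\le e^{-\delta t}P_tf,\qquad T_tf\le S_tf+C_t\|f\|_\infty h_t,
\end{equation}
the second inequality by the strong Markov property at $\sigma$ and \eqref{khas}. Define the continuous function $w(x)=\int_0^\infty e^{-\delta s}p(1+s,x)\,ds$. From \eqref{p} and $P_t\,p(1+s,\cdot)=p(1+s+t,\cdot)$ we get
\begin{equation}\label{w}
w\asymp\rho^{-d-\alpha},\qquad S_tw\le e^{-\delta t}P_tw\le w .
\end{equation}

\begin{lemma}[\textbf{Main lemma}]\label{lm:main}
Under \eqref{P} we have $\ph\lesssim w$, and $\ph\asymp T_tw\asymp h_t$ for every $t>0$.
\end{lemma}

\begin{proof}
Stop the martingale $e_V(t)\ph(X_t)$ at $t\wedge\sigma$. Since $X_\sigma\in K$, this gives
\begin{equation}\label{stop}
h_t\min_K\ph\le\ph\le(e^{-\delta t}+h_t)\|\ph\|_\infty .
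\end{equation}
By \eqref{w}, $e^{-\delta t}w(X_t)$ is a supermartingale. Stopping it at the same time gives
\[
h_t(x)\le\ex^x[\sigma\le t;\,e^{-\delta\sigma}]\le w(x)/\min_Kw .
\]
Letting $t\to\infty$ in \eqref{stop}, we obtain $\ph\lesssim w$.

Next, $\int_K\nu(z-y)dz\ge c_{d,\alpha}|K|(R+|y|)^{-d-\alpha}\ge c\,w(y)$ for all $y$. Apply \eqref{levy} with $D=K^c$, $Z=e_V$ and $f=\1_K$. Since $S_tw=S_sS_{t-s}w\le S_sw$ for $s\le t$, we find that outside $K$
\[
h_t\ge c\int_0^tS_sw\,ds\ge c\,t\,S_tw .
\]
The same holds on $K$, where $S_sw=0$. Using \eqref{split} and \eqref{stop}, we conclude that
\[
\ph=T_t\ph\lesssim T_tw\lesssim S_tw+h_t\lesssim h_t\lesssim\ph . \qedhere
\]
\end{proof}

\subsection{Pointwise decay}
The next theorem is not used later. It contains \cite[Th.~3.1]{KL}: in the notation there, take $\kappa=\lambda_0+\eta$. Our $U$ is then the original potential plus $\eta\ge0$, which is non-negative off the support of its negative part.

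\begin{theorem}[\textbf{Two-sided bounds}]\label{th:gs}
Assume \eqref{P}, let $\kappa>0$ and put $U=V+\kappa$. Uniformly over all $x$ such that $U\ge0$ on $D=B(x,1)$,
\[
\ph(x)\asymp\frac{v(x)}{(1+|x|)^{d+\alpha}},\qquad\text{where}\quad v(x)=\ex^x\int_0^{\tau_D}e_U(s)\,ds .
\]
\end{theorem}

\begin{proof}
Write $\tau=\tau_D$. As in \cite{KL}, we split the integral $\ph=\kappa\int_0^\infty e^{-\kappa s}T_s\ph\,ds$ at $\tau$:
\begin{equation}\label{res}
\ph(x)=\kappa\,\ex^x\int_0^\tau e_U(s)\ph(X_s)\,ds+\ex^x[e_U(\tau)\ph(X_\tau)].
\end{equation}
If $|x|\le2$, the first term is at least $c\,v(x)$. If $|x|>2$, the second is at least $c\,v(x)w(x)$, by \eqref{levy} with $f=\ph\1_{B(0,1)}$. This is the lower bound.

For the upper bound, Lemma \ref{lm:main} gives $\ph\lesssim w$ everywhere, hence $\ph\lesssim w(x)$ on $B(x,2)$. An exit to a point $z\notin B(x,2)$ is a jump, and $\nu(z-y)\lesssim p(1,z-x)$ for such $z$ and $y\in D$. Thus \eqref{res} and \eqref{levy} yield
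\[
\ph(x)\lesssim w(x)v(x)+w(x)\,\ex^x[e_U(\tau)]+v(x)P_1w(x).
\]
As $P_1w\lesssim w$, it remains to show that $\ex^x[e_U(\tau)]\lesssim v(x)$. We use a test function, as in \cite{BKK,KK}. Let $\chi$ be the translate by $x$ of a fixed smooth function, with $0\le\chi\le1$, $\chi(x)=0$ and $\chi=1$ outside $D$. The process $\chi(X_t)-\int_0^tL\chi(X_s)ds$ is a martingale, and $e_U$ is absolutely continuous and at most $1$ up to time $\tau$. Integration by parts gives
\[
\ex^x[e_U(t\wedge\tau)\chi(X_{t\wedge\tau})]
=\ex^x\int_0^{t\wedge\tau}e_U(s)(L\chi-U\chi)(X_s)\,ds\le\|L\chi\|_\infty v(x).
\]
Let $t\to\infty$ and use $\chi(X_\tau)=1$.
\end{proof}

\section{Intrinsic ultracontractivity}

\subsection{Characterization}
Let $\widetilde u(t,x,y)=u(t,x,y)/(\ph(x)\ph(y))$, and let $\sigma_r$ be the hitting time of $\overline B(0,r)$. For $t>0$ consider the conditions
\begin{itemize}
\item[$(0_t)$] $\widetilde u(t,x,y)\lesssim1$ for $x,y\in\Rd$;
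\item[$(1_t)$] $u(t,x,y)\lesssim(1+|x|)^{-d-\alpha}(1+|y|)^{-d-\alpha}$ for $x,y\in\Rd$;
\item[$(2_t)$] $\ex^x[t<\sigma_r;\,e_V(t)]\lesssim(1+r)^{-d-\alpha}$, uniformly in $|x|>r>0$;
\item[$(3_t)$] $T_t\1(x)\lesssim(1+|x|)^{-d-\alpha}$ for $x\in\Rd$.
\end{itemize}

\begin{definition}
The semigroup is \emph{IUC} if $(0_t)$ holds for all $t>0$, and \emph{AIUC} if it holds for all sufficiently large $t$.
\end{definition}

\begin{theorem}[\textbf{Equivalent forms of IUC and AIUC}]\label{th:iuc}
Assume \eqref{P}, for instance that $V(x)\to\infty$ as $|x|\to\infty$, and let $j\in\{1,2,3\}$. The semigroup is IUC if and only if $(j_t)$ holds for all $t>0$. It is AIUC if and only if $(j_t)$ holds for all sufficiently large $t$.
\end{theorem}

\begin{proof}
Let $m=\lfloor d/\alpha\rfloor+1$. We show that any one of the four conditions at time $t$ implies all four at every time $s>2(m+1)t$. Both assertions follow.

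\smallskip\noindent
\emph{(Step 1)} The implications $(0_t)\Rightarrow(1_t)\Rightarrow(3_t)\Rightarrow(2_t)$ follow, in turn, from $\ph\lesssim w$, from integration in $y$, and from $\ex^x[t<\sigma_r;e_V(t)]\le T_t\1(x)$.

\smallskip\noindent
\emph{(Step 2)} We show that $(3_t)\Rightarrow(0_s)$ for $s=2t+3\varepsilon$, $\varepsilon>0$. By Lemma \ref{lm:main}, $T_{t+\varepsilon}\1\lesssim T_\varepsilon w\lesssim\ph$. The semigroup property then gives
\[
u(s,x,y)\le\|u(\varepsilon,\cdot,\cdot)\|_\infty\,T_{t+\varepsilon}\1(x)\,T_{t+\varepsilon}\1(y)\lesssim\ph(x)\ph(y).
\]

\smallskip\noindent
\emph{(Step 3)} We show that $(2_t)\Rightarrow(3_{(m+1)t})$, raising the exponent in finitely many steps as in \cite{Kw,KK,KL}. Since $e_V(t)\le1$ on $\{t<\sigma\}$, we have $S_t\1\le1$. For $|x|\ge1$ and $r=|x|/2$ we also have, by $(2_t)$ and \eqref{p},
\[
S_t\1(x)\le\ex^x[t<\sigma_r;\,e_V(t)]+\pr^x(\sigma_r\le t)\lesssim|x|^{-\alpha}.
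\]
So $S_t\1\lesssim\rho^{-\alpha}$. Let $\gamma\ge0$, $\gamma\ne d$. We distinguish the cases $|X_t|\ge|x|/2$ and $|X_t|<|x|/2$, and use $S_t\le P_t$ and \eqref{p} in the second:
\begin{equation}\label{gain}
S_t\rho^{-\gamma}(x)\lesssim\rho(x)^{-\gamma}S_t\1(x)+\rho(x)^{-d-\alpha}\int_{|y|<|x|/2}\rho(y)^{-\gamma}dy
\lesssim\rho(x)^{-\alpha-(\gamma\wedge d)} .
\end{equation}
Choose $\beta$ slightly larger than $d/m$, so that $\beta\le\alpha$ and $(m-1)\beta<d<m\beta$. Applying \eqref{gain} with $\gamma=0,\beta,\dots,(m-1)\beta$ gives $S_{mt}\1\lesssim\rho^{-m\beta}$. One more application gives $S_{(m+1)t}\1\lesssim w$. By \eqref{split} and Lemma \ref{lm:main}, $T_{(m+1)t}\1\lesssim w$.
\end{proof}

\subsection{Logarithmic growth}
The explicit criteria \cite[Ths.~4.2, 4.3]{KL} need only Steps 1 and 2. We use Jensen's inequality in the time variable, a device familiar from Symanzik's trace bound; see \cite{Si}.

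\begin{corollary}[\textbf{Growth criteria}]\label{cor:log}
Let $V(x)\to\infty$ as $|x|\to\infty$, and $\ell=\liminf_{|x|\to\infty}V(x)/\log|x|$.
\begin{enumerate}
\item If $\ell>0$, the semigroup is AIUC. If $\ell=\infty$, it is IUC.
\item If $(0_t)$ holds, then $\liminf_{|x|\to\infty}\big(\sup_{B(x,\varepsilon)}V\big)/\log|x|\ge(d+\alpha)/t$ for every $\varepsilon>0$. In particular, this limit is infinite under IUC.
\end{enumerate}
\end{corollary}

\begin{proof}
If $t\ell>d+\alpha$, then $\1_{K^c}e^{-tV}\lesssim w$. By Jensen's inequality and \eqref{w},
\[
S_t\1\le\frac1t\int_0^tP_s\big(\1_{K^c}e^{-tV}\big)\,ds\lesssim w .
\]
With \eqref{split} and $h_t\lesssim w$ this gives $(3_t)$, and Step 2 proves (1). For (2), Step 1 gives
\[
0<\pr^0(\tau_{B(0,\varepsilon)}>t)\exp\Big(-t\sup_{B(x,\varepsilon)}V\Big)\le T_t\1(x)\lesssim\rho(x)^{-d-\alpha}
\]
whenever the supremum is finite. Now take logarithms.
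\end{proof}

\section{Gibbs measures}

From now on \eqref{P} is assumed only where stated. Let $\Omega$ be the space of c\`adl\`ag paths $\R\to\Rd$, with coordinates $\widetilde X_t$. The $\sigma$-fields $\cF$, $\cF_T$ and $\cT_T$ are generated by the $\widetilde X_t$ with $t\in\R$, $|t|\le T$ and $|t|\ge T$, respectively. Put
\[
\pi(dy)=\ph(y)^2dy,\qquad\pi_t(x,dy)=\widetilde u(t,x,y)\,\pi(dy),\qquad\widetilde T_tf(x)=\int f(y)\,\pi_t(x,dy),
\]
and $\widetilde T_0f=f$. The $\pi_t$ form a Markov transition function with invariant probability measure $\pi$.

\subsection{Construction of the process}
A change of measure preserves c\`adl\`ag paths, so the oscillation estimates of \cite{KL} can be dispensed with.

\begin{theorem}[\textbf{Fractional $P(\phi)_1$-process}]\label{th:ex}
For every $x\in\Rd$ there is a probability measure $\mu^x$ on $(\Omega,\cF)$, measurable in $x$, with the following properties.
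\begin{enumerate}
\item $\widetilde X_0=x$ almost surely.
\item The processes $(\widetilde X_t)_{t\ge0}$ and $(\widetilde X_{-t})_{t\ge0}$ are independent and have the same finite dimensional distributions.
\item Each of them is Markov in its natural filtration, with semigroup $\widetilde T_t$.
\item The measure $\mu=\int\mu^x\,\pi(dx)$ is shift invariant. For $t_0\le\dots\le t_n$ and bounded $f_j$,
\[
\ex_\mu\prod_{j=0}^nf_j(\widetilde X_{t_j})=\big(f_0,\widetilde T_{t_1-t_0}f_1\cdots\widetilde T_{t_n-t_{n-1}}f_n\big)_{L^2(\pi)} .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $M_t=e_V(t)\ph(X_t)/\ph(X_0)$. Then $\ex^xM_t=1$ and $M_{s+t}=M_s\,(M_t\circ\theta_s)$, where $\theta_s$ is the time shift. In particular $x\mapsto M_1\,d\pr^x$ is a probability kernel from $\Rd$ to c\`adl\`ag paths on $[0,1]$. Draw successive pieces from this kernel, the first from $x$ and each later one from the endpoint of the preceding one (Ionescu Tulcea's theorem). Their concatenation is a c\`adl\`ag path on $[0,\infty)$. Call its law $\qpr^x$.

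By multiplicativity and the Markov property of $X$, we have $d\qpr^x=M_t\,d\pr^x$ on events up to time $t$ for integer $t$. The martingale property extends this to all $t$. If $F\ge0$ depends on the path up to time $s$, and $f\ge0$, then
\[
\ex_{\qpr^x}[Ff(X_{s+t})]=\ex^x\big[FM_s\,\ex^{X_s}[M_tf(X_t)]\big]=\ex_{\qpr^x}[F\,\widetilde T_tf(X_s)].
\]
Take independent paths $Y,Y'$ with law $\qpr^x$. Let $\mu^x$ be the law of the c\`adl\`ag path equal to $Y_t$ for $t\ge0$ and to the left limit $Y'_{|t|-}$ for $t<0$. By absolute continuity, $Y'$ a.s.\ has no jump at a given time. Hence (1)--(3) hold.

For $t_0<\dots<t_n$ we claim that $(\widetilde X_{t_0},\dots,\widetilde X_{t_n})$ has under $\mu$ the Lebesgue density
\begin{equation}\label{fdd}
\ph(x_0)\Big(\prod_{j=1}^nu(t_j-t_{j-1},x_{j-1},x_j)\Big)\ph(x_n).
\end{equation}
If some $t_k=0$, this follows from (2), (3) and the symmetry of $u$, because the ratios of values of $\ph$ telescope on both sides of $x_k$. Otherwise insert the time $0$ and integrate out its variable, using the semigroup property or $T_t\ph=\ph$. Formula \eqref{fdd} is (4) for distinct times. Equal times are handled by multiplying the corresponding $f_j$.
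\end{proof}

\subsection{The Gibbs property}
Let $m_T^{x,y}$ be the stable bridge measure on $[-T,T]$ from $x$ to $y$, of mass $p(2T,y-x)$, weighted by $\exp(-\int_{-T}^TV(\omega(s))ds)$. Its total mass is $u(2T,x,y)$. By the Markov property of the bridge, its density at the interior times of $-T=t_0<\dots<t_n=T$ is
\begin{equation}\label{bridge}
\prod_{j=1}^nu(t_j-t_{j-1},x_{j-1},x_j),\qquad x_0=x,\quad x_n=y .
\end{equation}
For $\omega\in\Omega$ with $\omega(-T)=x$ and $\omega(T)=y$, let $\mu_T(\cdot,\omega)$ be the law of the path that equals $\omega$ outside $(-T,T)$ and has distribution $m_T^{x,y}/u(2T,x,y)$ on $[-T,T]$.

\begin{definition}
A probability measure $\mu'$ on $(\Omega,\cF)$ is a \emph{Gibbs measure} for $V$ if $\mu'(A\,|\,\cT_T)=\mu_T(A,\cdot)$ holds $\mu'$-a.s., for all $A\in\cF$ and $T>0$.
\end{definition}

\begin{theorem}[\textbf{Existence}]\label{th:gibbs}
The measure $\mu$ is a Gibbs measure for $V$.
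\end{theorem}

\begin{proof}
Take finitely many times, including $\pm T$. In \eqref{fdd}, the factors that involve times in $(-T,T)$ form exactly the product \eqref{bridge}. So the conditional law of the inner coordinates, given the others, is the one prescribed by $\mu_T$. Hence $\mu=\int\mu_T(\cdot,\omega)\mu(d\omega)$ on cylinder sets, and therefore on $\cF$. Apply this to $A\cap A'$ with $A'\in\cT_T$, and use $\mu_T(A\cap A',\omega)=\1_{A'}(\omega)\mu_T(A,\omega)$.
\end{proof}

\subsection{Uniqueness and support}
Below, $N$ runs over the integers and $\|\cdot\|$ is the total variation norm, that is, the $L^1$ norm of the density.

\begin{lemma}\label{lm:ratio}
Let $\mu'$ be a Gibbs measure for $V$. Suppose that for every $T\in\N$ and $\mu'$-almost every $\omega$,
\begin{equation}\label{forget}
\|\pi_{N-T}(\omega(\pm N),\cdot)-\pi\|\to0\qquad\text{as }N\to\infty .
\end{equation}
Then $\mu'=\mu$.
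\end{lemma}

\begin{proof}
For $A\in\cF_T$ put $k_A(x,y)=m_T^{x,y}(A)/(\ph(x)\ph(y))$. Let $N>T$, $a=\omega(-N)$ and $b=\omega(N)$. Then
\begin{align*}
\widetilde u(2N,a,b)\,\mu_N(A,\omega)&=\iint k_A(x,y)\,\pi_{N-T}(a,dx)\,\pi_{N-T}(b,dy),\\
\mu(A)&=\iint k_A(x,y)\,\pi(dx)\,\pi(dy).
\end{align*}
Indeed, both sides of each identity are measures in $A$, and they agree on cylinder sets by \eqref{fdd} and \eqref{bridge}.

Let $G=\{|\widetilde X_{-T}|\le r,\ |\widetilde X_T|\le r\}$ with $r>0$. Both $\mu(G)$ and $\mu_N(G,\omega)$ are positive. The functions $k_{A\cap G}\le k_G$ are bounded, because $\widetilde u(2T,\cdot,\cdot)$ is locally bounded. The factor $\widetilde u(2N,a,b)$ cancels in the following ratio, so \eqref{forget} gives
\[
q_N(\omega):=\frac{\mu_N(A\cap G,\omega)}{\mu_N(G,\omega)}\longrightarrow q:=\frac{\mu(A\cap G)}{\mu(G)}\qquad\mu'\text{-a.s.}
\]
Since $0\le q_N\le1$, the Gibbs property and bounded convergence yield
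\[
|\mu'(A\cap G)-q\,\mu'(G)|=\Big|\int(q_N-q)\,\mu_N(G,\cdot)\,d\mu'\Big|\le\int|q_N-q|\,d\mu'\longrightarrow0 .
\]
Thus $\mu'(A\cap G)\mu(G)=\mu(A\cap G)\mu'(G)$. Letting $r\to\infty$ gives $\mu'(A)=\mu(A)$. The sets $A\in\bigcup_T\cF_T$ form an algebra generating $\cF$, so $\mu'=\mu$.
\end{proof}

\begin{theorem}[\textbf{Uniqueness}]\label{th:uniq}
\leavevmode
\begin{enumerate}
\item If the semigroup is AIUC, then $\mu$ is the only Gibbs measure for $V$ on $\Omega$.
\item The same conclusion holds under \eqref{P}, in particular whenever $V(x)\to\infty$ as $|x|\to\infty$.
\item Let $\ph\in L^1(\Rd)$. If $c_n>0$ and $\sum_nc_n<\infty$, then $c_{|N|}/\ph(\widetilde X_N)\to0$ $\mu$-a.s.\ as $|N|\to\infty$. Moreover, $\mu$ is the only Gibbs measure giving full mass to
\[
\Omega^*=\Big\{\omega\in\Omega:\lim_{|N|\to\infty}\frac{e^{-\Lambda|N|}}{\ph(\omega(N))}=0\Big\}.
\]
\end{enumerate}
\end{theorem}

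\begin{proof}
In each case we verify \eqref{forget}. The function $g=u(s,a,\cdot)/\ph(a)$ satisfies $(g,\ph)=1$ and $\|g\|_2^2=\widetilde u(2s,a,a)$. By the Schwarz inequality and the spectral theorem, for $t\ge s$,
\begin{equation}\label{gap}
\|\pi_t(a,\cdot)-\pi\|=\|(T_{t-s}g-\ph)\ph\|_1\le\|T_{t-s}g-\ph\|_2\le e^{-\Lambda(t-s)}\,\widetilde u(2s,a,a)^{1/2}.
\end{equation}
Under AIUC the last factor is bounded in $a$ for some $s$, and (1) follows.

In general that factor is at most $C/\ph(a)$ for $s=1$, so \eqref{forget} holds on $\Omega^*$. By stationarity,
\[
\ex_\mu\sum_{N\ne0}\frac{c_{|N|}}{\ph(\widetilde X_N)}=2\|\ph\|_1\sum_{n\ge1}c_n<\infty,
\]
so the terms of the series tend to zero a.s. Taking $c_n=e^{-\Lambda n}$ gives $\mu(\Omega^*)=1$, which proves (3).

Finally assume \eqref{P}, and let $c=\min_{K\times K}u(1,\cdot,\cdot)>0$. For $z,y\in K$ and $s\ge0$, the semigroup property and the spectral theorem give
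\[
u(s+2,z,y)\ge c^2(\1_K,T_s\1_K)\ge c^2(\1_K,\ph)^2=:c'>0 .
\]
For Borel $E\subset K$ and $a\in\Rd$, the strong Markov property on $\{\sigma\le1\}$ and Lemma \ref{lm:main} therefore yield
\[
\pi_3(a,E)=\frac{T_3(\ph\1_E)(a)}{\ph(a)}\ge c'\,\frac{h_1(a)}{\ph(a)}\int_E\ph(y)\,dy\ge\varepsilon|E|,
\]
with $\varepsilon>0$ independent of $a$ and $E$. This is Doeblin's condition: $\pi_3$ contracts the distance between probability measures by the factor $1-\varepsilon|K|$. Hence $\sup_a\|\pi_t(a,\cdot)-\pi\|\le2(1-\varepsilon|K|)^{\lfloor t/3\rfloor}$, and (2) follows.
\end{proof}

For regular confining potentials, a minorization of this kind can also be read off from \cite[Th.~1.1]{KSch}. The relation between uniform ergodicity and lower bounds by an eigenfunction is studied in \cite{KlKo}. The relation between Gibbs measures and the entrance behaviour of a Markov chain is classical; see \cite[Chs.~10--11]{G}.

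\begin{example}[\textbf{Slow growth}]
For $V(x)=\log\log(e+|x|)$ the semigroup is not AIUC, by Corollary \ref{cor:log}. The Gibbs measure is nevertheless unique on $\Omega$. For Brownian motion, uniqueness fails already for the harmonic potential \cite{BL}.
\end{example}

\begin{example}[\textbf{Potential well}]
Let $d=1$, $\alpha\in[1,2)$ and, before normalization, $V=-a\1_{[-b,b]}$ with $a,b>0$. Then $\lambda_0<0$ is an isolated eigenvalue \cite[Th.~V.1]{CMS}, so \eqref{P} holds. By Theorem \ref{th:uniq}(2) there is no Gibbs measure on $\Omega$ other than $\mu$. This settles the question left open in \cite[Ex.~5.2]{KL}.
\end{example}

\end{document}
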